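\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Antipodal peaks and straight gradient lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a random labeling of a discrete torus with $N$ vertices, conditioned to have few peaks (local maxima). Burdzy and Pal conjectured that two peaks stay a macroscopic distance apart. We prove that on the $a\times b$ torus they are asymptotically antipodal whenever $a/(b\log N)\to\infty$, and that $k$ peaks are evenly spaced. This covers all but a vanishing proportion of two-dimensional tori, though not the square one. On the square torus with one peak we find the scaling laws of the labeling up to logarithmic factors: the $m$ highest labels are equidistributed at all scales above $(N/m)\log N$, gradient lines have length $O(\sqrt N\log N)$, and drained areas have tail exponent $1/2$. Finally, almost every gradient line contains an almost straight stretch of polynomial length. Such stretches had been seen in simulations.
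\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Assign the labels $1,\dots,N$ to the vertices of a graph uniformly at random, and call a vertex a peak if its label exceeds those of its neighbors. On a lattice the number of peaks is typically of order $N$. Burdzy and Pal \cite{BP1} asked what the labeling looks like when it is conditioned to have only one or two.

The problem that motivated their work, repeated in \cite{BP2}, concerns a two-dimensional torus with exactly two peaks $K_1$ and $K_2$. They conjectured that $\dist(K_1,K_2)/\sqrt N$ does not tend to $0$ in probability. We show that on the $a\times b$ torus, with probability at least $1-N^{-2}$,
\begin{align}\label{main}
\dist(K_1,K_2)\ge \frac a2-6-9\sqrt{ab\log N}.
\end{align}
So the conjecture is true when $a\ge 2000\,b\log N$. When $a/(b\log N)\to\infty$, the distance is asymptotic to the diameter of the torus. The last condition holds for almost all tori (Remark \ref{most}). We do not settle the conjecture for the square torus, or for aspect ratios of smaller order than $\log N$.

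Our other results are about the square $n\times n$ torus with a single peak. It was shown in \cite[Thm.~4.2]{BP1}, for the square grid, that most level sets have boundaries of size $n^{2-o(1)}$. We prove that the level sets are spread over the torus as evenly as connected sets can be, up to a factor $\log N$. We then turn to gradient lines. Long straight stretches in these lines were observed in the simulations of \cite{BP1}, where a theorem of this kind was proved for ladders of fixed width and the torus was left open. We show that gradient lines on the torus have at most $O(n\log n)$ steps, and that for each $\delta>0$ almost all of them contain a stretch of polynomial length in which all but a fraction $\delta$ of the steps go in one direction.

The earlier results on the location of several peaks that we know of are for paths \cite{BBPS}, for trees \cite{BP1}, and for fine subdivisions of a fixed graph \cite{BP2}. In all of these a bounded number of edges cuts the graph into large pieces, and explicit product formulas are available. Labelings with one peak are also known as successive vertex orderings; see \cite{FHPTZ,AEL} for their enumeration.

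Section \ref{heur} describes the picture behind the proofs, and Section \ref{prel} sets up notation and one basic lemma. Level sets are treated in Section \ref{level} and gradient lines in Section \ref{grad}. The location of the peaks is the subject of Section \ref{twin}, which depends only on Section \ref{prel}.

\section{River networks}\label{heur}

Nothing in this section is used in the proofs.

For a rooted tree, let $\n(v)$ be the number of descendants of $v$, including $v$. The root is the only peak with probability $\prod_v 1/\n(v)$; see the proof of \cite[Prop.~6.3]{BP1}. On a torus with one peak, joining each vertex to its neighbor with the largest label produces a spanning tree. If labels are read as depths, this tree is a river network with outlet at the peak, and $\n(v)$ is the area drained through $v$. The formula for trees suggests that the network tries to minimize $\sum_v\log\n(v)$. This is the limit, as $\gamma\to0$, of the problem of minimizing $\sum_v\n(v)^\gamma$, which is studied under the names of optimal channel networks \cite{CFMB} and branched transport \cite{Xia}. One therefore expects short main rivers, and peaks that share the area fairly.

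\begin{example}
On a cycle of length $a$, give the two largest labels to vertices $0$ and $\ell$, where $2\le\ell\le a-2$. The arc between them contains no peak with probability $2^{\ell-2}/(\ell-1)!$. Hence the probability that there is no third peak is proportional to $\binom{a-2}{\ell-1}$. Antipodal positions are favored by a factor exponential in $a$.
\end{example}

On a torus the edges outside the spanning tree change probabilities by factors exponential in $N$. These are much larger than the effects we want to detect. For this reason we never estimate the probability of the conditioning event. We only compare it with the probabilities of modified events.

\section{Preliminaries}\label{prel}

Let $\calG$ be a connected graph with vertex set $\calV$ and $N=|\calV|$. We write $\P$ for the law of a uniform labeling and $\P_k$ for $\P$ conditioned on exactly $k$ peaks. List the vertices in order of decreasing label. The position of a vertex in this list is its \emph{rank}, and $C_m$ is the set of vertices of rank at most $m$. A vertex is a peak if and only if it precedes all its neighbors. The letter $c$ denotes positive absolute constants whose values may change. ``With high probability'' means with probability tending to $1$.

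\begin{definition}
Let $S\subset\calV$ be non-empty. A sequence of distinct vertices of $\calV\setminus S$ is \emph{$S$-admissible} if each term has a neighbor that lies in $S$ or occurs earlier in the sequence. Let $q(S)$ be the probability that a uniform ordering of $\calV\setminus S$ is $S$-admissible, with $q(\calV)=1$.
\end{definition}

Under $\P_1$, given the first $j\ge1$ vertices, the remaining ones are in a uniformly chosen $C_j$-admissible order. The same holds if $j$ is the smallest rank in a given set. Part (ii) of the next lemma is a version of the device, used in \cite[Thm.~4.2]{BP1}, of reserving the largest labels for a sparse connected set.

\begin{lemma}\label{basic}
Let $\emptyset\ne S\subset S'\subset\calV$.

(i) Deleting the vertices of $S'$ from an $S$-admissible ordering leaves an $S'$-admissible ordering. In particular $q(S)\le q(S')$.

(ii) If every component of $S'$ meets $S$, then $q(S')\le|\calV\setminus S|^{|S'\setminus S|}q(S)$.

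(iii) If $\calV\setminus S$ is divided into parts with no edges between them, then an ordering is $S$-admissible if and only if the orderings it induces on the parts are. So $q(S)$ is a product over the parts.

(iv) The $\P$-probability that $S$ is the set of peaks is at most $q(S)$. It is at least $N^{-|S|}q(S)$ if no two vertices of $S$ are adjacent.
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from the definition, since a uniform ordering induces independent uniform orderings on disjoint sets. In (ii), the set $S'\setminus S$ can be arranged in an $S$-admissible sequence. A uniform ordering begins with this sequence with probability at least $|\calV\setminus S|^{-|S'\setminus S|}$, and then continues admissibly with probability $q(S')$. In (iv), if $S$ is the set of peaks then the order on $\calV\setminus S$ is $S$-admissible. Conversely, it suffices that $S$ receives the largest labels and the rest of the order is $S$-admissible.
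\end{proof}

We will sometimes generate a uniform ordering from independent \emph{times} $t(v)$, uniform on $(0,1)$, by listing the vertices in order of increasing time. The ordering is independent of the sorted sequence of times, so conditioning the former does not change the law of the latter.

In Sections \ref{level} and \ref{grad} the graph is the $n\times n$ torus, $N=n^2$, and $n$ is large. A ball of radius $r\ge1$ has at most $5r^2$ vertices, and moving it by one step adds at most $3r$ new ones. Hence, for a connected set $D$,
\begin{align}\label{nbhd}
|\{v:\dist(v,D)\le r\}|\le 5r^2+3r|D|.
\end{align}

\section{Level sets}\label{level}

A \emph{square} of side $\rho\le n$ is a translate of $\{1,\dots,\rho\}^2$. Its \emph{rim} consists of its first and last rows and columns.

\begin{theorem}\label{equi}
With $\P_1$-probability at least $1-3N^{-2}$, the following hold for all $1\le m\le N$.

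(a) Every vertex is within distance $c(N/m)\log N$ of $C_m$.

(b) For every square $B$, of any side $\rho$,
\begin{align*}
\Big||C_m\cap B|-\frac{\rho^2m}N\Big|\le c\rho\log N+c\Big(\frac{\rho^3m\log N}{N}\Big)^{1/2}.
\end{align*}
\end{theorem}

Thus $C_m$ has density $(1+o(1))m/N$ in all squares with $\rho\gg(N/m)\log N$. In particular it is equidistributed on the macroscopic scale as soon as $m\gg n\log n$. Since $C_m$ is connected, \eqref{nbhd} shows that for $m\ge n$ the distance in (a) cannot be of smaller order than $N/m$.

\begin{lemma}\label{box}
Let $B\subset B'$ be squares with sides $\rho$ and at most $2\rho$, and let $j$ be the smallest rank in $B'$. Under $\P_1$, given the first $j$ vertices, the law of the set of ranks of $B\setminus C_j$ is at most $N^{8\rho}$ times the uniform law on subsets of $\{j+1,\dots,N\}$ of size $|B\setminus C_j|$.
\end{lemma}

\begin{proof}
Let $S=C_j$. Form $S'$ by adding to $S$ the rim of $B$ and a shortest path from the vertex of rank $j$ to this rim. Then $|S'\setminus S|\le8\rho$, and $q(S')\le N^{8\rho}q(S)$ by Lemma \ref{basic} (ii).

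Order $\calV\setminus S$ uniformly, and let $E$ be an event determined by the set of ranks of $B\setminus S$. There are no edges between $B\setminus S'$ and $\calV\setminus(B\cup S')$. So the $S'$-admissibility of the order on $\calV\setminus S'$ depends only on the orders induced on these two sets, and is independent of $E$. By Lemma \ref{basic} (i), the probability of $E$ given $S$-admissibility is at most $\P(E)q(S')/q(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
\emph{Step 1}. Let $j(B)$ be the smallest rank in $B$. For each square $B$ of side $\rho<n$, fix a square $B'\supset B$ of side $\min(2\rho,n)$. Let $u=\lceil12N\log N/\rho\rceil$. By Lemma \ref{box},
\begin{align*}
\P_1\big(j(B)>j(B')+u\big)\le N^{8\rho}(1-\rho^2/N)^u\le N^{-4}.
\end{align*}
There are at most $N^2$ squares. So with probability at least $1-N^{-2}$ none of these events occurs. We then pass from $B$ to $B'$ repeatedly until we reach $\calV$, for which $j(\calV)=1$. Summing a geometric series gives
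\begin{align}\label{arrive}
j(B)\le 27N\log N/\rho
\end{align}
for all squares. Part (a) follows by taking $\rho=\lceil27(N/m)\log N\rceil$. If this exceeds $n$, there is nothing to prove.

\medskip
\emph{Step 2}. Fix $B$ and $m$, and apply Lemma \ref{box} with $B'=B$ and $j=j(B)$. If $m\le j$, then (b) follows from \eqref{arrive}. Let $m>j$. Under the uniform law, $X=|C_m\cap B|-1$ is hypergeometric with mean $\mu=(\rho^2-1)(m-j)/(N-j)$, and
\begin{align*}
0\le\rho^2m/N-\mu\le1+\rho^2j/N.
\end{align*}
By \eqref{arrive} the right side is at most $c\rho\log N$. The moment generating function of a hypergeometric variable is at most that of the corresponding binomial variable \cite[Thm.~4]{Hoe}. So Bernstein's inequality applies, and $|X-\mu|\ge\sqrt{2\mu x}+x$ has probability at most $2e^{-x}$. Take $x=13\rho\log N$. Under $\P_1$ this probability is at most $2N^{8\rho-13\rho}\le2N^{-5}$. A union bound over at most $N^3$ pairs $(B,m)$ finishes the proof.
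\end{proof}

Let $\partial C_m$ be the set of vertices outside $C_m$ with a neighbor in $C_m$. Clearly $|\partial C_m|\le4m$.

\begin{corollary}
With high probability, $|\partial C_m|\ge m/(c\log N)$ for all $m$ with $cn\log N\le m\le N/2$.
\end{corollary}

\begin{proof}
Let $\rho=3\lceil\kappa(N/m)\log N\rceil$ for a large constant $\kappa$. We may assume $\rho\le n/2$. By Theorem \ref{equi} (b), every square of side $\rho/3$ meets $C_m$, and at most $3/4$ of any square $B$ of side $\rho$ lies in $C_m$. Call a row or column of $B$ mixed if it meets both $C_m$ and its complement.

If some row of $B$ lies in $C_m$, then at least $\rho/4$ columns are mixed, and the same holds with rows and columns exchanged. Otherwise, use that $C_m$ is connected and not contained in $B$. It contains a path from the middle ninth of $B$ to the rim, so at least $\rho/3$ rows or $\rho/3$ columns are mixed. In both cases $|\partial C_m\cap B|\ge\rho/4$. Now sum over $\lfloor n/\rho\rfloor^2$ disjoint squares.
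\end{proof}

\section{Gradient lines}\label{grad}

In a labeling with one peak, the \emph{parent} of any other vertex is its neighbor with the largest label. This defines a spanning tree rooted at the peak. The \emph{gradient line} from $v$ is the path in this tree from $v$ to the peak. Call a path \emph{monotone} if ranks increase along it. Reversed gradient lines are monotone.

Both theorems of this section use the following observation. If a vertex is moved to an earlier time, then no other vertex becomes a peak.

\begin{theorem}\label{length}
With high $\P_1$-probability, for all $1\le m\le N$, every monotone path has at most $c(N/m)\log^2N$ vertices outside $C_m$. In particular, every gradient line has at most $cn\log n$ steps.
\end{theorem}

\begin{proof}
\emph{Step 1}. Fix $m<N/2$ and condition on the first $m$ vertices. Put $S=C_m$, and suppose that all vertices are within distance $r=\lceil c(N/m)\log N\rceil$ of $S$, as in Theorem \ref{equi} (a). Let $M=2000$ and $u=\lceil(r+1)\log N\rceil$. Let $E$ be the event that some monotone path with $M(u+1)$ vertices has all its ranks in $(2m,4m]$. We will show that $E$ has conditional probability at most $N^{-3}$.

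Give the $N-m$ vertices of $\calV\setminus S$ independent uniform times, and let $x=m/(4(N-m))$. By Markov's inequality, with probability at least $3/4$ at most $m$ times are below $x$. The time in position $\min(3m,N-m)$ of the sorted sequence has mean at most $12x$, so it is at most $48x$ with probability at least $3/4$. Hence the conditional probability of $E$ is at most
\begin{align}\label{sumgamma}
\frac2{q(S)}\sum_\gamma\P(E_\gamma).
\end{align}
Here $\gamma$ ranges over paths in $\calV\setminus S$ with $M(u+1)$ vertices, and $E_\gamma$ is the event that the ordering is $S$-admissible and the times along $\gamma$ increase and lie in $[x,48x]$.

Cut $\gamma$ into $M$ consecutive pieces with $u+1$ vertices each. Form $S'$ by adding the first vertex of each piece to $S$, and let $U$ be the set of the other $Mu$ vertices of $\gamma$. Joining the added vertices to $S$ by shortest paths and using Lemma \ref{basic} (i)--(ii), we get $q(S')\le N^{Mr}q(S)$.

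Fix the times outside $S'\cup U$, and suppose that they are compatible with $E_\gamma$. The times on $U$ that are compatible with $E_\gamma$ form a set of volume at most $(48x)^{Mu}/(Mu)!$. Now choose instead any times on $U$ that lie in $(0,x)$ and increase along each piece. This gives an $S'$-admissible ordering. Indeed, each vertex of $U$ comes after its predecessor on $\gamma$, and the other vertices are unaffected because $U$ has only moved earlier. The new choices have volume $(x^u/u!)^M$. Integrating over the fixed times,
\begin{align*}
\P(E_\gamma)\le\frac{48^{Mu}(u!)^M}{(Mu)!}\,q(S')\le\Big(\frac{48e}M\Big)^{Mu}N^{Mr}q(S).
\end{align*}
There are at most $N4^{M(u+1)}$ paths, and $192e/M<1/e$. So \eqref{sumgamma} is at most $2\cdot4^MN^{1+Mr}e^{-Mu}\le N^{-3}$.

\medskip
\emph{Step 2}. By Step 1 and Theorem \ref{equi}, with high probability, for all $m$, every monotone path has at most $c(N/m)\log^2N$ vertices with ranks in $(2m,4m]$. For $m\ge2$, apply this with $2^i\lfloor m/2\rfloor$ in place of $m$ and sum over $i\ge0$. The case $m=1$ is trivial. For the last assertion, take $m=\lceil n\log n\rceil$.
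\end{proof}

Let $\n(v)$ be the number of descendants of $v$, including $v$. The exponent $1/2$ below is the one derived in \cite{CFMB} for optimal channel networks with $1/2<\gamma<1$, and predicted there for smaller $\gamma$.

\begin{corollary}
With high $\P_1$-probability, for all $2\le A\le N/(c\log^2N)$,
\begin{align*}
\frac{1}{c\sqrt A\log N}\le\frac{|\{v:\n(v)\ge A\}|}{N}\le\frac{c\log^2N}{\sqrt A}.
\end{align*}
\end{corollary}

\begin{proof}
Let $D=\{v:\n(v)\ge A\}$, and let $H_\ell$ be the set of vertices that have a descendant $\ell$ generations below them. By Theorem \ref{length}, vertices of $H_\ell$ have rank at most $c_1N\log^2N/\ell$ for a constant $c_1$. So $|H_\ell|$ obeys the same bound. A vertex outside $H_\ell$ has fewer than $2\ell^2$ descendants, and the upper bound follows with $\ell=\lfloor\sqrt{A/2}\rfloor$.

For the lower bound take $\ell=\lceil\sqrt{2c_1A}\log N\rceil$. The set $D$ is connected, and removing it leaves subtrees with fewer than $A$ vertices each. Those of height at least $2\ell$ contain at least $\ell$ vertices of $H_\ell$ each, so together they have at most $A|H_\ell|/\ell\le N/2$ vertices. All other vertices are within distance $2\ell$ of $D$. By \eqref{nbhd}, $|D|\ge N/(24\ell)$ as long as $\ell^2\le N/80$.
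\end{proof}

Call a path \emph{$\delta$-straight} if at least a fraction $1-\delta$ of its steps are equal to the same unit vector.

\begin{theorem}\label{straight}
For every $0<\delta\le1/2$ there is $\beta>0$ such that the following holds with high $\P_1$-probability. For all but at most $n^{7/4}$ vertices $v$, the gradient line from $v$ contains a $\delta$-straight stretch with at least $n^\beta$ steps.
\end{theorem}

The idea is to look at a point where two large rivers merge. Each step of a large river costs a negative power of $n$ in probability, so the three arms must nearly form a shortest tree in the $\ell^1$ metric. Such a tree on three points branches at their coordinatewise median \cite{Han}, and this forces two of its three arms to be parallel to the axes.

\begin{proof}
\emph{Step 1}. Put
\begin{align*}
\eps=\frac\delta{100},\quad J=\Big\lceil\frac{1000}\delta\Big\rceil,\quad K=\Big\lceil\frac{200}\eps\Big\rceil,\quad\beta=\frac{\delta J^{-K}}{240K},\quad R=J^{K+1}\lceil n^\beta\rceil .
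\end{align*}
For large $n$ we have $R\le n^{2\beta}\le n^{\eps/5}$. Realize $\P_1$ by uniform times conditioned to have exactly one local minimum. Let $s=n^{-\eps}$. Call a vertex \emph{early} if its time is at most $s$, and \emph{very early} if its time is at most $n^{-1/3}$. With high probability the conclusion of Theorem \ref{length} holds, together with the following.
\begin{itemize}
\item[(A1)] Any two times differ by more than $N^{-4}$.
\item[(A2)] All vertices of rank at most $n^{5/3}/2$ are very early, and all early vertices have rank at most $2sN$.
\item[(A3)] Every square of side $5R$ contains at most $KR$ early vertices.
\end{itemize}
The first two statements concern only the sorted times and are standard. For the third, Lemma \ref{box} bounds the probability that a given square has more than $KR$ vertices of rank at most $2sN$ by
\begin{align*}
N^{40R}(25R^2\cdot2s)^{KR}\le n^{80R-\eps KR/2}\le n^{-20R}.
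\end{align*}

\medskip
\emph{Step 2}. A \emph{confluence} consists of a vertex $z$ and three paths $\alpha_0,\alpha_1,\alpha_2$ in the tree, called \emph{arms}. The arms start at $z$, are otherwise disjoint, have $R$ steps each and consist of very early vertices. The arm $\alpha_0$ leads toward the peak and the other two lead away from it. We write $\alpha_i(j)$ for the vertex $j$ steps along $\alpha_i$. We claim that for all but $n^{7/4}$ vertices $v$, the gradient line from $v$ contains two arms of some confluence.

Call a vertex \emph{deep} if it has a very early descendant $R$ generations below it. Follow the gradient line from $v$ to its first very early vertex and then for $R$ more steps, stopping at the peak if it comes sooner. Call the endpoint $w(v)$. By (A2) and Theorem \ref{length}, $\dist(v,w(v))\le n^{1/3}\log^3N$.

Count generations from the peak, and suppose that $w(v)$ has generation at least $R$. Then $w(v)$ and all later vertices on the line are deep. If a later vertex $z$ of generation at least $R$ has two deep children, then $z$ is the center of a confluence with two arms on the line. Otherwise, $w(v)$ lies on the path that starts at the line's vertex of generation $R$ and moves to the deep child for as long as there is exactly one. There are at most $5R^2$ such paths, each with at most $cn\log n$ vertices. There are also at most $5R^2$ vertices of generation less than $R$. So the number of exceptional $v$ is at most $cR^2n\log n\cdot n^{2/3}\log^6N\le n^{7/4}$.

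\medskip
\emph{Step 3}. Fix a confluence. If an early vertex off the arms has its parent on an arm, call the set of its early descendants, including itself, a \emph{branch} attached at that parent. Branches are disjoint subtrees. Call a branch \emph{large} if it has at least $R$ vertices. All other branches, and at least $R$ vertices of each large branch, lie within distance $2R$ of $z$. By (A3) there are at most $K$ large branches. So among the numbers $J^h\lceil n^\beta\rceil$, $1\le h\le K+1$, there is a smallest one, $\rho$, such that no large branch is attached at any $\alpha_i(j)$ with $\rho/J<j<\rho$. Note that $RJ^{-K}\le\rho\le R$.

For three vertices near $z$, let $\Lambda(\cdot,\cdot,\cdot)$ be half the perimeter of the smallest axis-parallel rectangle containing them. In Steps 4--6 we show that, with high probability, for every confluence and all $i<i'$,
\begin{align}\label{steiner}
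\Lambda\big(z,\alpha_i(\rho),\alpha_{i'}(\rho)\big)\ge(2-\delta/2)\rho.
\end{align}
Let us deduce the theorem. For each of the four unit vectors $e$, let $p_i(e)$ be the positive part of $\langle\alpha_i(\rho)-z,e\rangle$. Then $\sum_ep_i(e)\le\rho$, and the left side of \eqref{steiner} equals
\begin{align*}
\sum_ep_i(e)+\sum_ep_{i'}(e)-\sum_e\min\big(p_i(e),p_{i'}(e)\big).
\end{align*}
Hence $\sum_ep_i(e)\ge(1-\delta/2)\rho$ for each $i$, and $\min(p_i(e),p_{i'}(e))\le\delta\rho/2$ for $i\ne i'$.

Say that arm $i$ uses $e$ if $p_i(e)>\delta\rho/2$. At most two of the numbers $p_i(e)$ are non-zero for given $i$, so each arm uses at least one vector. Each of the four vectors is used by at most one arm. So at least two arms use exactly one vector $e$, and for these $p_i(e)\ge(1-\delta)\rho$. Their first $\rho$ steps form $\delta$-straight paths. A gradient line that contains two of the three arms contains one of these paths.

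\medskip
\emph{Step 4}. Suppose that (A1)--(A3) hold and \eqref{steiner} fails for some confluence and some $i<i'$. We define vertices $x_0,x_1,x_2$ as follows.
\begin{itemize}
\item If $(i,i')=(1,2)$, number these two arms so that $\alpha_1(\rho)$ is earlier than $\alpha_2(\rho)$. Put $x_0=z$, $x_1=\alpha_1(\rho)$ and $x_2=\alpha_2(\rho)$.
\item If $i=0$, put $x_0=\alpha_0(\rho)$, $x_1=\alpha_0(\rho/J)$ and $x_2=\alpha_{i'}(\rho)$.
\end{itemize}
Let $Y_1=\{\alpha_i(j):\rho/J<j<\rho\}$, and define $Y_2$ in the same way from $\alpha_{i'}$. Each has $\rho'=\rho-\rho/J-1$ vertices. Let $Y_3$ be the union of the branches attached to $Y_1\cup Y_2$, and let $Y=Y_1\cup Y_2\cup Y_3$. None of these branches is large, so $Y$ lies within distance $2R$ of $z$ and $|Y|\le KR$. In both cases we have the following.
\begin{itemize}
\item[(P1)] $t(x_0)<t(x_1)<t(x_2)\le n^{-1/3}$. For $h=1,2$, the times on $Y_h$ lie between $t(x_0)$ and $t(x_h)$.
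\item[(P2)] The only early vertices outside $Y$ with parents in $Y$ are $x_1$ and $x_2$.
\item[(P3)] The parent of a vertex of $Y$ is in $Y$ or is very early.
\item[(P4)] $\dist(x_0,x_1)\le\rho$ and $\Lambda(x_0,x_1,x_2)<(2-\delta/2+1/J)\rho$.
\end{itemize}
Round $t(x_0)$ up, and $t(x_1)$ and $t(x_2)$ down, to multiples $\theta_0,\theta_1,\theta_2$ of $N^{-5}$. Put $\Delta_h=\theta_h-\theta_0$. By (A1) and (P1), the times on $Y_h$ lie in $(\theta_0,\theta_h)$ for $h=1,2$, and
\begin{align}\label{deltas}
N^{-5}\le\Delta_1\le\Delta_2\le n^{-1/3}.
\end{align}

By a fixed rule, choose a shortest path from $x_0$ to $x_1$ through the coordinatewise median of $x_0,x_1,x_2$, and a shortest path from the median to $x_2$. These paths meet only at the median. Let $d$ and $g$ be their numbers of steps. Then $d\le\rho$ and $d+g=\Lambda(x_0,x_1,x_2)<2\rho$. Let $Z$ be the set of their vertices other than $x_0$.

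We give each $v\in Z$ an open interval $I_v$. The $d$ vertices after $x_0$ on the first path receive consecutive intervals of length $\Delta_1/(2\rho)$, starting at $\theta_0$. The $g$ vertices after the median on the second path receive consecutive intervals of length $\Delta_2/(4\rho)$, starting at $\theta_0+\Delta_2/2$. The first group of intervals ends by $\theta_0+\Delta_1/2$, and the second ends before $\theta_2$. Let
\begin{align*}
Z'=\{v\in Z:v\in Y\text{ or }t(v)>\sup I_v\}.
\end{align*}
Note that $x_1,x_2\in Z'$. Finally, give the vertices $v\in Y\setminus Z$, in the order of their times, consecutive open intervals $I_v$ of length $s/(2KR)$, starting at $s/2$. These end by $s$.

\medskip
\emph{Step 5}. Replace the time of each $v\in U:=Y\cup Z'$ by an arbitrary point of $I_v$, and keep all other times. We claim that the new times have exactly one local minimum. No vertex outside $Y$ has become later, and all vertices of $Y$ are still early. It is enough to find an earlier neighbor for each vertex $v$ other than the old peak.

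If $v\in Z'$, take its predecessor on the two new paths. This is either $x_0$, whose time is at most $\theta_0$, or a vertex $w\in Z$ such that $I_w$ precedes $I_v$. The new time of $w$ is at most $\sup I_w$, whether or not it was changed.

If $v\in Y\setminus Z$, take its old parent. If the parent is in $Y\setminus Z$, it has an earlier interval. Otherwise, by (P3) and the choice of the intervals on $Z$, its new time is at most $n^{-1/3}<s/2$.

If $v\notin U$, take its old parent again. A parent outside $Y$ has not become later. If the parent is in $Y$, then $v$ is not early by (P2), while the parent still is. This proves the claim.

\medskip
\emph{Step 6}. Define the \emph{type} of a failure of \eqref{steiner} to be the following data: the vertices $z,x_0,x_1,x_2$, the numbers $\rho,\theta_0,\theta_1,\theta_2$, the list of $Y$ in order of time together with its division into $Y_1,Y_2,Y_3$, and the set $Z'$. The type determines $U$ and all the intervals. The number of types is at most
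\begin{align*}
N^4(K+1)(N^5+1)^3(1+75R^2)^{KR}\,2^{2R}\le N^{20}R^{4KR}.
\end{align*}

Fix a type, and fix times outside $U$ that are compatible with a failure of this type. The times on $U$ that produce such a failure have volume at most $\Delta_1^{\rho'}\Delta_2^{\rho'}s^{|Y_3|}$. By Step 5, the times on $U$ that produce exactly one local minimum have volume at least
\begin{align*}
\Big(\frac{\Delta_1}{2\rho}\Big)^d\Big(\frac{\Delta_2}{4\rho}\Big)^g\Big(\frac s{2KR}\Big)^{2\rho'+|Y_3|}.
\end{align*}
So the $\P_1$-probability of a failure of this type is at most the ratio of the two volumes, which is at most $R^{2KR}s^{-2\rho}\Delta_1^{\rho'-d}\Delta_2^{\rho'-g}$. By \eqref{deltas}, (P4) and $d\le\rho$,
\begin{align*}
\Delta_1^{\rho'-d}\Delta_2^{\rho'-g}\le(\Delta_1\Delta_2)^{\rho'-\rho}\Delta_2^{2\rho-d-g}\le n^{40\rho/J}\,n^{-(\delta/2-1/J)\rho/3}.
\end{align*}
Since $2\eps+41/J-\delta/6\le-\delta/10$, the ratio is at most $R^{2KR}n^{-\delta\rho/10}$. Summing over types and using $R\le n^{2\beta}$ and $\rho\ge RJ^{-K}$, we bound the probability of a failure by
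\begin{align*}
N^{20}\,n^{12K\beta R-\delta RJ^{-K}/10}=N^{20}\,n^{-\delta RJ^{-K}/20}\to0.
\end{align*}
This proves \eqref{steiner}.
\end{proof}

\begin{remark}
The ladder theorem \cite[Thm.~5.1]{BP1} says that most steps of a long gradient line are straight. Theorem \ref{straight} does not give this stronger property on the torus.
\end{remark}

\section{Twin peaks on long tori}\label{twin}

Let $\calH$ be any connected graph with $b\ge1$ vertices. In this section $\calG$ is the Cartesian product of $\calH$ and the cycle of length $a\ge3$, so $N=ab$. If $\calH$ is a cycle, then $\calG$ is the $a\times b$ torus. Given a labeling with $k$ peaks, project the peaks onto the cycle of length $a$. Let $\ell_1,\dots,\ell_k\ge0$ be the gaps between consecutive projections, so that $\sum_j\ell_j=a$.

\begin{theorem}\label{spacing}
For $1\le k\le a/2$ and $\lambda\ge0$,
\begin{align*}
\P_k\Big(\sum_{j=1}^k\Big|\ell_j-\frac ak\Big|\ge6k+\lambda\Big)\le N^{9kb}\exp\Big(-\frac{\lambda^2}{16a}\Big).
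\end{align*}
In particular, $a^{-1}\sum_j|\ell_j-a/k|\to0$ in probability whenever $kb\log N=o(a)$.
\end{theorem}

We cut the graph into $2k$ cylinders, each draining to one of its ends, and show that their lengths prefer to be equal. The reason is that a block of slices is cheaper to cross when fewer vertices lie behind it.

\begin{proof}
Consider the product of $\calH$ with a path, and call its slices $X_0,X_1,\dots$. For $0\le m\le a$, let $F(m)$ be $q(X_0)$ computed in the graph with slices $X_0,\dots,X_m$. Let $W(m)$ be $q(X_0\cup X_m)$ computed in the same graph. Thus $F(0)=W(0)=W(1)=1$. Lemma \ref{basic} (i)--(ii), with $S'=X_0\cup X_1$, gives
\begin{align}\label{step}
F(m)\le F(m-1)\le N^bF(m).
\end{align}

\emph{Step 1}. We show that for $1\le h\le m\le m'\le a$,
\begin{align}\label{transfer}
F(m-h)F(m')\le N^b\Big(\frac m{m'}\Big)^hF(m)F(m'-h).
\end{align}
Let $\Sigma_h$ be the set of $X_0$-admissible sequences in $X_1\cup\dots\cup X_h$ whose last term, and no other, lies in $X_h$. Each $\sigma\in\Sigma_h$ visits all of $X_1,\dots,X_h$, so its length $|\sigma|$ is at least $h$. Every $X_0$-admissible ordering of $X_1\cup\dots\cup X_m$ begins with exactly one $\sigma\in\Sigma_h$. Therefore, with $q$ computed on the slices $X_0,\dots,X_m$,
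\begin{align*}
F(m)=\sum_{\sigma\in\Sigma_h}q(X_0\cup\sigma)\prod_{j=0}^{|\sigma|-1}\frac1{bm-j}.
\end{align*}
Since $X_h$ is connected and meets $\sigma$, Lemma \ref{basic} (i)--(ii) shows that $q(X_0\cup\sigma\cup X_h)$ lies between $q(X_0\cup\sigma)$ and $N^bq(X_0\cup\sigma)$. By Lemma \ref{basic} (iii) it equals $r(\sigma)F(m-h)$. Here $r(\sigma)$ is $q(X_0\cup\sigma\cup X_h)$ computed on the slices $X_0,\dots,X_h$, and does not depend on $m$. Put
\begin{align*}
B_h(m)=\sum_{\sigma\in\Sigma_h}r(\sigma)\prod_{j=0}^{|\sigma|-1}\frac1{bm-j}.
\end{align*}
We have shown that
\begin{align}\label{block}
\frac{F(m)}{F(m-h)}\le B_h(m)\le N^b\frac{F(m)}{F(m-h)}.
\end{align}
Now $(bm-j)/(bm'-j)\le m/m'\le1$, and each product has at least $h$ factors. So $B_h(m')\le(m/m')^hB_h(m)$. Together with \eqref{block} this gives \eqref{transfer}.

\medskip
\emph{Step 2}. We show that for $0\le\ell\le a$,
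\begin{align}\label{split}
\max_{1\le m\le\ell}F(m)F(\ell-m)\le W(\ell)\le N^{3b}\sum_{m=0}^\ell F(m)F(\ell-m),
\end{align}
where the left inequality is void for $\ell=0$. We may assume $\ell\ge1$. Order the first $m-1$ interior slices admissibly from the left end, and the other $\ell-m$ admissibly from the right end. This gives $W(\ell)\ge F(m-1)F(\ell-m)$, and the left inequality follows from \eqref{step}.

For the right inequality, take an $(X_0\cup X_\ell)$-admissible ordering, and regard $X_0$ and $X_\ell$ as preceding everything. For $0<i<\ell$, the first vertex $f_i$ of $X_i$ has an earlier neighbor in $X_{i-1}$ or in $X_{i+1}$. Let $m<\ell$ be the largest index such that $m=0$ or $f_m$ has an earlier neighbor in $X_{m-1}$. Then the order induced on $X_1\cup\dots\cup X_m$ has the following property, which we call $E_m$: the vertex $f_m$, and every vertex of $X_1\cup\dots\cup X_{m-1}$, has an earlier neighbor in $X_0\cup\dots\cup X_m$. By the maximality of $m$, the order induced on the other $\ell-1-m$ interior slices has the mirror image of the property $E_{\ell-1-m}$. For fixed $m$ these two events are independent under the uniform law.

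The property $E_0$ is void. For $m\ge1$, an ordering with property $E_m$ begins with some $\sigma\in\Sigma_m$. What follows is $(X_0\cup\sigma\cup X_m)$-admissible once $X_m$ is deleted. So by \eqref{block}, $\P(E_m)\le B_m(m)\le N^bF(m)$. Hence
\begin{align*}
W(\ell)\le N^{2b}\sum_{m=0}^{\ell-1}F(m)F(\ell-1-m),
\end{align*}
and \eqref{step} completes the proof of \eqref{split}.

\medskip
\emph{Step 3}. Fix integers $\mu_1,\dots,\mu_{2k}$ with sum $a$, each equal to $\lfloor a/2k\rfloor$ or $\lceil a/2k\rceil$. Then $1\le\mu_i\le a/k$. Let $m_1,\dots,m_{2k}$ be non-negative integers with sum $a$, and put $D=\frac12\sum_i|m_i-\mu_i|$. We claim that
\begin{align}\label{balance}
\prod_iF(m_i)\le N^{2kb}\exp\Big(-\frac{(D-2k)_+^2}{4a}\Big)\prod_iF(\mu_i).
\end{align}
If $D>0$, choose $i$ and $j$ with $m_i<\mu_i$ and $m_j>\mu_j$. Let $h=\min(\mu_i-m_i,m_j-\mu_j)$, and replace $(m_i,m_j)$ by $(m_i+h,m_j-h)$. We have $m_i+h\le\mu_i\le\mu_i+h-1\le m_j$ and $h\le\mu_i$, so
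\begin{align*}
\Big(\frac{m_j}{m_i+h}\Big)^h\ge\Big(1+\frac{h-1}{\mu_i}\Big)^h\ge\exp\Big(\frac{k(h-1)^2}{2a}\Big).
\end{align*}
By \eqref{transfer} with $m=m_i+h$ and $m'=m_j$, the replacement multiplies $\prod F(m_i)$ by at least $N^{-b}\exp(k(h-1)^2/(2a))$. Each replacement brings one more coordinate to its target value. So after at most $2k$ of them we reach $(\mu_i)$, and the values of $h$ add up to $D$. By the Cauchy--Schwarz inequality, the sum of the numbers $(h-1)^2$ is at least $(D-2k)_+^2/(2k)$. This proves \eqref{balance}.

\medskip
\emph{Step 4}. Let $A$ be a set of $k$ vertices with gaps $\ell_1,\dots,\ell_k$, and let $\bar A$ be the union of the slices that meet $A$. By Lemma \ref{basic} (iii), $q(\bar A)=\prod_jW(\ell_j)$.

First take $A$ with gaps $\mu_{2j-1}+\mu_{2j}\ge2$. No two of its vertices are adjacent. By Lemma \ref{basic} (ii) and (iv) and by \eqref{split},
\begin{align}\label{lower}
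\P(\text{exactly $k$ peaks})\ge N^{-k}N^{-k(b-1)}q(\bar A)\ge N^{-kb}\prod_iF(\mu_i).
\end{align}

Next take any $A$ with $\sum_j|\ell_j-a/k|\ge6k+\lambda$. By Lemma \ref{basic} (i) and (iv) and by \eqref{split},
\begin{align*}
\P(A\text{ is the set of peaks})\le q(\bar A)\le N^{3kb}\sum\prod_iF(m_i).
\end{align*}
The sum is over the at most $(a+1)^k$ sequences with $m_{2j-1}+m_{2j}=\ell_j$ for all $j$. For each of them $\sum_j|\ell_j-a/k|\le2D+2k$, so $D-2k\ge\lambda/2$. Apply \eqref{balance}, sum over the at most $N^k$ sets $A$, and divide by \eqref{lower}. The result is at most $N^{6kb+k}(a+1)^k\exp(-\lambda^2/(16a))$. Since $a+1\le N^2$, the theorem follows.
\end{proof}

\begin{corollary}
On the $a\times b$ torus with $a\ge4$, inequality \eqref{main} holds with $\P_2$-probability at least $1-N^{-2}$. If $a\ge2000\,b\log N$, then it implies $\dist(K_1,K_2)\ge\sqrt N/4$. If $a/(b\log N)\to\infty$, then $\dist(K_1,K_2)/\diam\calG\to1$ in probability.
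\end{corollary}

\begin{proof}
Take $k=2$ and $\lambda=18\sqrt{ab\log N}$ in Theorem \ref{spacing}. We have
\begin{align*}
\dist(K_1,K_2)\ge\min(\ell_1,\ell_2)=\frac a2-\frac12\sum_j\Big|\ell_j-\frac a2\Big|,
\end{align*}
which gives \eqref{main}. The other claims follow because $a\ge\sqrt N$ and $\diam\calG\le(a+b)/2$.
\end{proof}

\begin{remark}\label{most}
The number of tori with $3\le b\le a$ and at most $x$ vertices is of order $x\log x$. Only $O(x\log\log x)$ of them have $a\le b\log^2x$. In this sense the two peaks are asymptotically antipodal on almost all two-dimensional tori. The square torus is beyond the method, because separating the graph along a slice costs a factor $N^b$, while the gain in \eqref{balance} is only exponential in $a$.
\end{remark}

\end{document}
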